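\documentclass[10pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\e}{\mathrm{e}}

\title{\Large\bfseries A short proof of the exact inducibility theorem for blowup graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H^{(h)}$ be the blowup of a graph $H$ in which every part has $h$ vertices. Chen and Liu showed that, for large $h$ and then large $n$, all $n$-vertex graphs with the most induced copies of $H^{(h)}$ are blowups of $H$. Their proof builds on the asymptotic theorem and the stability lemmas of Hatami, Hirst and Norine. We give a short self-contained proof that uses only vertex cloning and one counting estimate. It also shows that $h\ge 100q\ln(2q)$ suffices when $H$ has $q$ vertices.
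\end{abstract}

\section{Introduction}
\label{sec:introduction}

The inducibility problem asks how often a fixed graph $F$ can occur as an induced subgraph of a graph of given order. Write $v(F)$ for the order of $F$, and $I(F,G)$ for the number of vertex subsets of a graph $G$ that induce a copy of $F$. Set
\[
        I(F,n)\coloneqq\max_{v(G)=n}I(F,G)
        \qquad\text{and}\qquad
        i(F)\coloneqq\lim_{n\to\infty}I(F,n)\big/\tbinom{n}{v(F)}.
\]
The number $i(F)$ is the \emph{inducibility} of $F$, and an $n$-vertex graph $G$ is \emph{extremal} for $F$ if $I(F,G)=I(F,n)$.

The problem goes back to Pippenger--Golumbic~\cite{PG}, and the shape of the extremal graphs varies greatly with $F$. Iterated blowups are optimal for the $5$-cycle, by Balogh--Hu--Lidick\'y--Pfender~\cite{BHLP}. For complete multipartite $F$, Brown--Sidorenko~\cite{BS} used Zykov symmetrization~\cite{Zykov} to show that some extremal graph is complete multipartite. Liu--Pikhurko--Sharifzadeh--Staden~\cite{LPSS} developed a stability theory for such arguments, and Liu--Ma--Zhu~\cite{LMZ} recently found the large extremal graphs whenever $F$ is a Tur\'an graph.

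This note concerns the case where $F$ is a large blowup of an arbitrary graph. A \emph{blowup} of $H$ is a graph whose vertex set is partitioned into non-empty parts $V_v$, $v\in V(H)$, so that $x\in V_v$ and $y\in V_w$ are adjacent if and only if $vw$ is an edge of $H$. The blowup with all parts of size $h$ is denoted by $H^{(h)}$. Bollob\'as, Egawa, Harris and Jin~\cite{BEHJ} showed that large $r$-partite Tur\'an graphs are extremal for $K_r^{(h)}$ when $h>1+\ln r$, and that this condition is essentially sharp. This led them to the following question.

\begin{question}[\cite{BEHJ}]
\label{q:BEHJ}
Which graphs $H$ admit an integer $h$ such that all sufficiently large extremal graphs for $H^{(h)}$ are blowups of $H$?
\end{question}

An asymptotic answer was given by Hatami, Hirst and Norine.

\begin{theorem}[\cite{HHN}]
\label{thm:HHN}
For every graph $H$ and every sufficiently large $h$, there are blowups $B_n$ of $H$ with $v(B_n)=n$ and $I(H^{(h)},B_n)=(1-o(1))\,I(H^{(h)},n)$ as $n\to\infty$.
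\end{theorem}

Chen and Liu~\cite[Theorem~1.3]{CL} then settled Question~\ref{q:BEHJ}: every $H$ has the stated property, for all $h$ beyond some threshold $h_*(H)$. We give a new proof of their theorem, with an explicit threshold.

\begin{theorem}
\label{thm:main}
Let $H$ be a graph with $q\ge1$ vertices, and let $h\ge100q\ln(2q)$ be an integer. There is $n_0=n_0(H,h)$ such that every extremal graph for $H^{(h)}$ with at least $n_0$ vertices is a blowup of $H$.
\end{theorem}

The proof in~\cite{CL} follows the stability framework of Pikhurko--Slia\v{c}an--Tyros~\cite{PST}. It imports Theorem~\ref{thm:HHN} and two stability lemmas for weighted graphs from~\cite{HHN}, rounds a closest weighted blowup at random, and then removes the wrong pairs. The proof below never approximates the extremal graph by a blowup, so none of these steps is needed. It assumes no earlier result, and in particular it reproves Theorem~\ref{thm:HHN}.

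The argument has three steps. First, cloning shows that every vertex and every pair of vertices of an extremal graph lies in many copies of $H^{(h)}$. The second step is the main new point: the neighbourhoods of two vertices are either equal or differ in at least $n/(4q)$ vertices. If they differed in a smaller non-empty set $D$, then a copy containing both vertices and meeting $D$ would have $h$ vertices in $D$. Such copies are so rare that replacing one of the two vertices by a clone of the other would increase the count. Third, this gap forces every twin class to have at least $n/(4q)$ vertices. A single copy of $H^{(h)}$ then meets all twin classes, and the theorem follows.

Several ingredients come from earlier work. Cloning in both directions is the symmetrization of~\cite{Zykov,BS}, and the resulting bound for a single vertex is standard; compare~\cite[Lemma~2.5]{CL}. Our counting estimate classifies vertices by their adjacencies to a fixed copy of $H$ and bounds a product of class sizes, as in the proof of~\cite[Lemma~5.1]{HHN}. The observation that one discrepancy in a copy of $H^{(h)}$ forces many others also underlies the final counting arguments of~\cite{HHN,CL}.

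\medskip

Section~\ref{sec:preliminaries} contains the notation, the counting estimate and two facts about cloning. The three steps are carried out in Sections~\ref{sec:rooted}, \ref{sec:gap} and~\ref{sec:main-proof}.

\section{Preliminaries}
\label{sec:preliminaries}

For vertices $x,y$ of a graph, let $D(x,y)$ be the set of vertices adjacent to exactly one of them. This set contains both $x$ and $y$ if $xy$ is an edge, and neither of them otherwise. We call $x$ and $y$ \emph{twins} if $D(x,y)=\varnothing$. The classes of this equivalence relation are the \emph{twin classes}.

From now on $H$, $q$ and $h$ are as in Theorem~\ref{thm:main}, and we put $F\coloneqq H^{(h)}$ and $m\coloneqq qh$. We take $V(F)=V(H)\times\{1,\dots,h\}$, with $(v,i)$ adjacent to $(w,j)$ exactly when $vw\in E(H)$. The sets $\{v\}\times\{1,\dots,h\}$ are the \emph{fibres} of $F$, and the sets $V(H)\times\{i\}$ are its \emph{layers}. Vertices in the same fibre are twins.

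The assumption on $h$ is used only through the inequalities $h\ge3$ and
\begin{equation}
\label{eq:h-large}
        q^{3q+4}h^3\,\e^{-(h-3)/4}\le\frac1{5q},
\end{equation}
which clearly hold for all large $h$. To check \eqref{eq:h-large} in the stated range, note that $3\ln h\le h/10+15/2$, and so
\[
        \frac{h-3}{4}-3\ln h-\ln5\ge\frac{3h}{20}-10\ge15q\ln(2q)-10\ge(3q+5)\ln q.
\]

An \emph{embedding} into a graph $G$ is an injection $\phi:V(F)\to V(G)$ that preserves adjacency and non-adjacency. It goes \emph{through}, \emph{meets} or \emph{avoids} a set $S$ if its image contains, intersects or is disjoint from $S$, respectively. Let $N_G$ be the number of embeddings into $G$, and $N_G(S)$ the number through $S$; we abbreviate $N_G(\{x,y\})$ to $N_G(x,y)$, and so on. Since $N_G=|\mathrm{Aut}(F)|\,I(F,G)$, the extremal graphs are those maximizing $N_G$.

We always write $n=v(G)$. Asymptotic notation refers to $n\to\infty$ with $H$ and $h$ fixed, and is uniform over all graphs and vertices involved. For instance, $N_G(S)\le m^{|S|}n^{m-|S|}=O(n^{m-|S|})$ for $|S|\le3$.

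Let $k_v$ be the size of the twin class of $v$ in $H$, and put
\[
        \beta\coloneqq\prod_{v\in V(H)}\frac{k_v}{q}\ge q^{-q},
        \qquad
        p\coloneqq\beta^h.
\]
Consider an $n$-vertex blowup of $H$ whose parts have size at least $\lfloor n/q\rfloor$. An injection that sends each $(v,i)$ into one of the $k_v$ parts indexed by twins of $v$ is an embedding. Hence
\begin{equation}
\label{eq:lower}
        N_G\ge(p-o(1))\,n^m\qquad\text{for every extremal graph }G.
\end{equation}

Call a set $D\subseteq V(G)$ \emph{large} if $|D|\ge n/(4q)$, and \emph{small} otherwise. An embedding is \emph{$D$-atypical} if either $D$ is large and the embedding avoids $D$, or $D$ is small and the embedding maps a whole fibre into $D$. Our counting estimate says that such embeddings are rare, even when up to three vertices of the image are prescribed.

\begin{lemma}
\label{lem:atypical}
Let $G$ be any graph, and let $S,D\subseteq V(G)$ with $|S|\le3$. At most $\frac{p}{5q}\,n^{m-|S|}$ embeddings through $S$ are $D$-atypical.
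\end{lemma}

\begin{proof}
We specify such an embedding $\phi$ in stages. Choose the preimages of the vertices of $S$, in at most $m^3$ ways, and fix three layers that together contain these preimages. Choose the images of the other vertices of these layers, in at most $n^{3q-|S|}$ ways. If $D$ is small, also choose a vertex $w\in V(H)$ whose fibre is to be mapped into $D$, in at most $q$ ways.

Let $V(H)\times\{i\}$ be one of the three layers. The fibre of $v\in V(H)$ must be mapped into
\[
        A_v\coloneqq\bigl\{x\in V(G):\text{for all }u\in V(H),\ \ x\phi(u,i)\in E(G)\iff vu\in E(H)\bigr\}.
\]
The sets $A_v$ and $A_{v'}$ are equal if $v$ and $v'$ are twins, and disjoint otherwise. Therefore
\begin{equation}
\label{eq:disjoint}
        \sum_{v\in V(H)}\frac{|A_v\cap U|}{k_v}\le|U|
        \qquad\text{for every }U\subseteq V(G).
\end{equation}
If $D$ is large, put $B_v\coloneqq A_v\setminus D$ for all $v$. If $D$ is small, put $B_w\coloneqq A_w\cap D$, and $B_v\coloneqq A_v$ for $v\ne w$. In both cases the fibre of $v$ must be mapped into $B_v$. So each of the remaining $h-3$ layers can be placed in at most
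\[
        \prod_v|B_v|=\beta n^q\prod_v t_v
        \quad\text{ways, where}\quad
        t_v\coloneqq\frac{q|B_v|}{k_vn}.
\]

We bound $\prod_v t_v$ using $t\le\e^{t-1}$. If $D$ is large, then \eqref{eq:disjoint} with $U=V(G)\setminus D$ gives $\sum_vt_v\le q-1/4$, so $\prod_vt_v\le\e^{-1/4}$. If $D$ is small, then $t_w\le1/4$, and \eqref{eq:disjoint} with $U=V(G)$ gives $\sum_{v\ne w}t_v\le q$, so $\prod_vt_v\le\frac14\e^{q-(q-1)}<\e^{-1/4}$. The number of choices for $\phi$ is thus at most
\[
        qm^3\,n^{3q-|S|}\bigl(\e^{-1/4}\beta n^q\bigr)^{h-3}
        =q^4h^3\beta^{-3}\e^{-(h-3)/4}\cdot p\,n^{m-|S|}.
\]
The lemma follows from $\beta\ge q^{-q}$ and \eqref{eq:h-large}.
\end{proof}

For distinct $x,y\in V(G)$, let $G_{xy}$ be the graph obtained by deleting $y$ and adding it back as a (non-adjacent) twin of $x$. The next lemma describes the effect of this cloning operation.

\begin{lemma}
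\label{lem:cloning}
Let $x,y$ be distinct vertices of a graph $G$. Then
\begin{equation}
\label{eq:clone}
        N_{G_{xy}}-N_G=N_G(x)-N_G(y)+N_{G_{xy}}(x,y)-N_G(x,y).
\end{equation}
Moreover, if $x\in S\subseteq V(G)\setminus\{y\}$ and $|S|\le2$, then
\begin{equation}
\label{eq:insert}
        N_{G_{xy}}(S\cup\{y\})\ge\frac{N_G(S)}{n}-O(n^{m-|S|-2}).
\end{equation}
\end{lemma}

\begin{proof}
Of the embeddings into $G_{xy}$, exactly $N_G-N_G(y)$ avoid $y$. Since exchanging $x$ and $y$ is an automorphism of $G_{xy}$, exactly $N_G(x)-N_G(x,y)$ go through $y$ and avoid $x$. The remaining $N_{G_{xy}}(x,y)$ go through both. This proves \eqref{eq:clone}.

There are $N_G(S)-O(n^{m-|S|-1})$ embeddings $\phi$ into $G$ that go through $S$ and avoid $y$. For each of them, since $h\ge3$, the fibre containing $\phi^{-1}(x)$ has a vertex $a$ with $\phi(a)\notin S$. Change the image of $a$ to $y$. As $a$ is a twin of $\phi^{-1}(x)$, the result is an embedding into $G_{xy}$ through $S\cup\{y\}$. The new embedding and the old image of $a$ determine $\phi$, so each embedding arises at most $n$ times. This proves \eqref{eq:insert}.
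\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Throughout this section $G$ is an extremal graph for $F$, and $n$ is sufficiently large in terms of $H$ and $h$. We first bound from below the number of embeddings through prescribed vertices. Comparing these bounds with Lemma~\ref{lem:atypical} will then determine the structure of $G$.

\subsection{Rooted counts in an extremal graph}
\label{sec:rooted}

By extremality, the right-hand side of \eqref{eq:clone} is at most zero. Adding this inequality to the one with $x$ and $y$ exchanged, we obtain
\begin{equation}
\label{eq:two-sided}
        2N_G(x,y)\ge N_{G_{xy}}(x,y)+N_{G_{yx}}(x,y)
        \qquad\text{for all distinct }x,y\in V(G).
\end{equation}

\begin{proposition}
\label{prop:rooted}
For all distinct $x,y,z\in V(G)$, each of
\[
        \frac{N_G(x)}{n^{m-1}},\qquad
        \frac{N_G(x,y)}{n^{m-2}},\qquad
        \frac{N_{G_{xy}}(x,y,z)}{n^{m-3}}
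\]
is at least $mp-o(1)$.
\end{proposition}

\begin{proof}
Extremality and \eqref{eq:clone} give $N_G(x)-N_G(y)\le N_G(x,y)=O(n^{m-2})$ for all distinct $x,y$. So every $N_G(x)$ is within $O(n^{m-2})$ of the average value $mN_G/n$, and the first bound follows from \eqref{eq:lower}.

By the first bound and \eqref{eq:insert} with $|S|=1$, both terms on the right of \eqref{eq:two-sided} are at least $(mp-o(1))n^{m-2}$. This gives the second bound. The third follows from \eqref{eq:insert} with $S=\{x,z\}$ and the second bound for the pair $x,z$.
\end{proof}

\subsection{Excluding near-twins}
\label{sec:gap}

Inequality \eqref{eq:two-sided} has no error term. It therefore remains useful after we cancel the embeddings that do not distinguish $x$ from $y$, even if $D(x,y)$ is a single vertex.

\begin{lemma}
\label{lem:gap}
If $x,y\in V(G)$ are not twins, then $D(x,y)$ is large.
\end{lemma}

\begin{proof}
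Suppose that the non-empty set $D\coloneqq D(x,y)$ is small.

\begin{claim}
\label{claim:fibre}
Every embedding into $G$ that goes through $\{x,y\}$ and meets $D$ is $D$-atypical.
\end{claim}

\begin{proof}
Let $\phi$ be such an embedding, with $\phi(a)=x$, $\phi(b)=y$ and $\phi(c)\in D$. Then $c$ is adjacent in $F$ to exactly one of $a$ and $b$. The same holds for every vertex in the fibre of $c$, so $\phi$ maps this fibre into $D$.
\end{proof}

If $xy$ is an edge, then $x\in D$. Claim~\ref{claim:fibre} and Lemma~\ref{lem:atypical} then give $N_G(x,y)\le\frac p{5q}n^{m-2}$, contrary to Proposition~\ref{prop:rooted}. Hence $xy$ is not an edge, and $x,y\notin D$.

For $G'\in\{G,G_{xy},G_{yx}\}$, let $M(G')$ be the number of embeddings into $G'$ that go through $\{x,y\}$ and meet $D$. The three graphs coincide on $V(G)\setminus D$, so they have the same embeddings avoiding $D$. Cancelling these from \eqref{eq:two-sided} leaves
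\[
        2M(G)\ge M(G_{xy})+M(G_{yx}).
\]
An embedding uses at most $m$ vertices of $D$. Thus Proposition~\ref{prop:rooted} gives
\[
        M(G_{xy})\ge\frac1m\sum_{z\in D}N_{G_{xy}}(x,y,z)\ge(p-o(1))\,|D|\,n^{m-3}.
\]
The same lower bound holds for $M(G_{yx})$, and hence for $M(G)$. On the other hand, Claim~\ref{claim:fibre} and Lemma~\ref{lem:atypical} give
\[
        M(G)\le\sum_{z\in D}N_G(x,y,z)\le\frac p{5q}\,|D|\,n^{m-3}.
\]
Dividing by $|D|\,n^{m-3}>0$ yields $p-o(1)\le p/(5q)$, which is false for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main-proof}

It remains to pass from differences of neighbourhoods to twin classes.

\begin{claim}
\label{claim:classes}
Every twin class of $G$ is large.
\end{claim}

\begin{proof}
Suppose that $T$ is a small twin class, and fix $x\in T$. Let $\phi$ be an embedding through $x$, and consider the fibre containing $\phi^{-1}(x)$. If this fibre is mapped into $T$, then $\phi$ is $T$-atypical. Otherwise one of its vertices is mapped to some $y\notin T$. In that case $x$ and $y$ are the images of twins of $F$, so $\phi$ avoids $D(x,y)$. This set is large by Lemma~\ref{lem:gap}, so $\phi$ is a $D(x,y)$-atypical embedding through $\{x,y\}$. Applying Lemma~\ref{lem:atypical} once for $T$ and once for each $y\notin T$, we get
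\[
        N_G(x)\le\frac p{5q}\,n^{m-1}+n\cdot\frac p{5q}\,n^{m-2}\le\frac{2p}{5}\,n^{m-1},
\]
contrary to Proposition~\ref{prop:rooted}.
\end{proof}

By Claim~\ref{claim:classes}, $G$ has at most $4q$ twin classes. By Lemma~\ref{lem:atypical} with $S=\varnothing$, each of them is avoided by at most $\frac p{5q}n^m$ embeddings. Since $N_G>\frac45pn^m$ by \eqref{eq:lower}, some embedding $\phi$ meets every twin class.

For each $x\in V(G)$, choose $(v,i)\in V(F)$ such that $\phi(v,i)$ is a twin of $x$, taking $\phi(v,i)=x$ when $x$ lies in the image of $\phi$, and place $x$ in a set $V_v$. The sets $V_v$, $v\in V(H)$, are non-empty and partition $V(G)$. Adjacency in $G$ depends only on twin classes, so $x\in V_v$ and $y\in V_w$ are adjacent if and only if $vw\in E(H)$. Thus $G$ is a blowup of $H$. \qed

\begin{thebibliography}{10}
\small

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y, and F.~Pfender.
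Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
\emph{European J. Combin.}, 52:47--58, 2016.

\bibitem{BEHJ}
B.~Bollob\'as, Y.~Egawa, A.~Harris, and G.~Jin.
The maximal number of induced $r$-partite subgraphs.
\emph{Graphs Combin.}, 11:1--19, 1995.

\bibitem{BS}
J.~I. Brown and A.~Sidorenko.
The inducibility of complete bipartite graphs.
\emph{J. Graph Theory}, 18:629--645, 1994.

\bibitem{CL}
W.~Chen and X.~Liu.
Exact extremal constructions for the inducibility of blowup graphs.
arXiv:2606.06202, 2026.

\bibitem{HHN}
H.~Hatami, J.~Hirst, and S.~Norine.
The inducibility of blow-up graphs.
\emph{J. Combin. Theory Ser. B}, 109:196--212, 2014.

\bibitem{LPSS}
H.~Liu, O.~Pikhurko, M.~Sharifzadeh, and K.~Staden.
Stability from graph symmetrisation arguments with applications to inducibility.
\emph{J. Lond. Math. Soc.}, 108:1121--1162, 2023.

\bibitem{LMZ}
X.~Liu, J.~Ma, and T.~Zhu.
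The inducibility of Tur\'an graphs.
arXiv:2601.10548, 2026.

\bibitem{PST}
O.~Pikhurko, J.~Slia\v{c}an, and K.~Tyros.
Strong forms of stability from flag algebra calculations.
\emph{J. Combin. Theory Ser. B}, 135:129--178, 2019.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\bibitem{Zykov}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
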